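\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Vect}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
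\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[theo]{Remark}

\title{The Erd\H{o}s--Ko--Rado problem for maximal unipotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a set of invertible $n$-by-$n$ matrices over the field with $q$ elements, such that $x^{-1}y$ is unipotent for all $x,y$ in $X$. We prove, for every $n$ and every $q$, that $|X|\leq q^{n(n-1)/2}$, and that equality holds only if $X$ is a coset of a maximal unipotent subgroup. In other words, the action of $\GL_n(q)$ on the cosets of the unitriangular group has the strict Erd\H{o}s--Ko--Rado property. The case $n=2$ is due to Bardestani and Mallahi-Karai.

We obtain the corresponding sharp bound in the finite groups of Lie type as soon as $q>h+1$, where $h$ is the Coxeter number. Under that assumption, we also determine the extremal sets for the split simply laced groups of rank at least $3$, and for all types when the characteristic is at least $7$ and $q$ exceeds an absolute constant.
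\end{abstract}

\section{Introduction}

\subsection{The problem}

Throughout, $p$ is a prime and $q$ is a power of $p$. Let $G$ be a finite group that acts transitively on a set $\Omega$. A subset $X$ of $G$ is called \textbf{intersecting} when any two of its elements agree at some point of $\Omega$. The cosets of the point stabilizers are intersecting. The action has the \textbf{Erd\H{o}s--Ko--Rado property} (EKR, for short) if no intersecting set is larger than those cosets, and it has the \textbf{strict EKR property} if, moreover, no other intersecting set is as large.

The symmetric group in its natural action has the EKR property by a theorem of Deza and Frankl \cite{DF}, and the strict one by \cite{CK,LM}. Meagher, Spiga and Tiep \cite{MST} proved that every $2$-transitive group has the EKR property. For linear groups, much is known about the actions on vectors and on subspaces: see Spiga \cite{Spiga}, Ernst and Schmidt \cite{ES}, and the book \cite{GM}.

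This article is about the action of $G$ on the cosets of a Sylow $p$-subgroup. Here, two elements $x$ and $y$ agree at a point if and only if the order of $x^{-1}y$ is a power of $p$. We shall say that $X$ is a \textbf{clique} of $G$ when
$$\forall (x,y)\in X^2, \quad x^{-1}y \ \text{is a $p$-element.}$$
If $X$ is a clique, then so are $X^{-1}$ and $aXb$, for all $a,b$ in $G$. We denote by $|G|_p$ the order of a Sylow $p$-subgroup.

Our groups will be the finite groups of Lie type in characteristic $p$, in which the $p$-elements are the unipotent ones. Two questions arise:
\begin{itemize}
\item Can a clique have more than $|G|_p$ elements?
\item Is every clique with $|G|_p$ elements a coset of a Sylow $p$-subgroup?
\end{itemize}
For $2$-by-$2$ matrices, both were answered in \cite{BMK}:

\begin{theo}[Bardestani and Mallahi-Karai (2015)]\label{BMKtheo}
A clique of $\GL_2(q)$ or of $\SL_2(q)$ has at most $q$ elements, with equality only for the cosets of the Sylow $p$-subgroups.
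\end{theo}

\subsection{Examples}\label{ExampleSection}

A subgroup of $p$-elements always lies in a Sylow $p$-subgroup. Cliques are much less constrained, as the following three examples show.

First, let $\mathcal{V}$ be a linear subspace of $\Mat_n(\F_q)$ whose span over $\overline{\F_q}$ consists of nilpotent matrices. For all $a,b$ in $\mathcal{V}$ and all $\lambda \in \overline{\F_q}$, we have
$$\det\bigl(\lambda(I_n+a)-(I_n+b)\bigr)=\det\bigl((\lambda-1)I_n+(\lambda a-b)\bigr)=(\lambda-1)^n,$$
and hence $I_n+\mathcal{V}$ is a clique. With the classical space
$$\mathcal{V}=\Biggl\{\begin{bmatrix} 0 & s & 0 \\ t & 0 & s \\ 0 & -t & 0\end{bmatrix} \mid (s,t)\in \F_q^2\Biggr\},$$
we get a clique of $\GL_3(q)$ that contains $I_3$ and fixes no non-zero vector. It is not included in any coset of a Sylow $p$-subgroup.

Next, take $p=3$. In the alternating group $\mathfrak{A}_5$, the set
$$\{1,(1\,2\,3),(1\,2\,4),(1\,2\,5)\}$$
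is a clique, and it is larger than a Sylow $3$-subgroup. Since $\mathfrak{A}_5\simeq \SL_2(4)$, it matters that $p$ be the defining characteristic.

Finally, $\{1,(1\,2\,3),(1\,2\,4)\}$ is a clique of $\mathfrak{S}_4 \simeq \PGL_2(3)$ that has the cardinality of a Sylow $3$-subgroup but is not a coset. Thus, the second question can have a negative answer even in the defining characteristic.

\subsection{Main results: the general linear group}

Our first theorem answers both questions for $\GL_n(q)$, with no restriction on $n$ or $q$.

\begin{theo}[Main theorem]\label{GLtheo}
Let $X$ be a subset of $\GL_n(q)$ such that $x^{-1}y$ is unipotent for all $x,y$ in $X$. Then,
$$|X| \leq q^{n(n-1)/2},$$
and equality holds if and only if $X=aUb$ for some $a,b$ in $\GL_n(q)$, where $U$ is the group of all upper unitriangular matrices.
\end{theo}

This can be read as a non-linear version of Gerstenhaber's theorem \cite{Ger}, by which a linear space of nilpotent $n$-by-$n$ matrices has dimension at most $\binom{n}{2}$ and is triangularizable in the case of equality. Indeed, over a finite field with at least $n$ elements, Gerstenhaber's theorem is the special case $X=I_n+\mathcal{V}$.

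\subsection{Main results: the general case}

Let $\bG$ be a simple algebraic group over $\overline{\F_p}$, of any isogeny type, and let $F$ be the Frobenius endomorphism of an $\F_q$-structure on $\bG$, split or not. Set $G:=\bG^F$, and denote by $h$ the Coxeter number of $\bG$.

\begin{theo}\label{BoundTheo}
Assume that $\bG$ is split of type $A$, or that $q>h+1$. Then, the greatest cardinality of a clique of $G$ is $|G|_p$.
\end{theo}

\begin{theo}\label{EqualityTheo}
There is an absolute constant $q_0$ with the following property. Under the assumption of Theorem \ref{BoundTheo}, the cliques of $G$ with cardinality $|G|_p$ are the cosets of the Sylow $p$-subgroups in each of the following cases:
\begin{enumerate}[(a)]
\item $\bG$ is split of type $A$, $D$ or $E$, and either it is simply connected or its rank is at least $3$;
\item $p\geq 7$ and $q\geq q_0$.
\end{enumerate}
\end{theo}

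Both theorems carry over to any subgroup of $G$ that contains all the unipotent elements. By taking $\bG$ adjoint, they therefore apply to the finite simple groups. For instance, the action of $\PSL_n(q)$ on the cosets of a Sylow $p$-subgroup has the EKR property for all $n$ and $q$, and the strict one for all $q$ if $n \geq 4$. The Suzuki and Ree groups are discussed in Remark \ref{SuzukiRem}.

The earlier results that we know of all concern groups of relative rank one. Besides Theorem \ref{BMKtheo}, the bound for $\PSL_2(p^k)$ with $p$ and $k$ odd is contained in the work of Hujdurovi\'c, Kov\'acs, Kutnar and Maru\v{s}i\v{c} \cite{HKKM} for $p=3$, and in that of Behajaina, Maleki and Razafimahatratra \cite{BMR} for $p\geq 5$. Li, Pantangi, Song and Xie \cite{LPSX} used the character table of the Suzuki groups to bound the intersecting sets in all their transitive actions.

Outside of split type $A$, we leave the case $q \leq h+1$ open. The case of equality also remains open for most of the groups that Theorem \ref{EqualityTheo} does not cover, and the value of $q_0$ that comes out of our proof is very large.

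\subsection{Strategy, and structure of the article}

After some preliminary material (Section \ref{PrelimSection}), the proofs go through three stages.

\begin{itemize}
\item In Section \ref{BoundSection}, we prove Theorem \ref{BoundTheo}. The point is that, on the unipotent elements, the Steinberg character minus the trivial character is a non-negative combination of characters. The bound then follows from the positivity argument that underlies the Delsarte--Hoffman bound (see \cite{GM}).
\item In Section \ref{ReductionSection}, we show that an extremal clique induces extremal cliques in the Levi subgroups. By counting the elements of the clique that fix each chamber of the building, we reduce the case of equality to the groups of relative rank at most $2$.
\item Those groups are handled by trace orthogonality, a technique that Mathes, Omladi\v{c} and Radjavi \cite{MOR} used to prove Gerstenhaber's theorem. In Section \ref{SimplyLacedSection}, we apply it to $\SL_3(q)$: as in the inductive proof of \cite[Section 3]{dSP}, orthogonality to a matrix of small rank confines the images of a vector. This yields Theorem \ref{GLtheo} and point (a) of Theorem \ref{EqualityTheo}. In Section \ref{LargeSection}, we combine it with a theorem of Draisma, Kraft and Kuttler \cite{DKK} to obtain point (b).
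\end{itemize}

\section{Preliminary results}\label{PrelimSection}

\subsection{Finite reductive groups and their cliques}

From now on, and unless stated otherwise, $\bG$ is any connected reductive group over $\K:=\overline{\F_p}$, with a Frobenius endomorphism $F$ for an $\F_q$-structure, and $G:=\bG^F$. We refer to \cite{Carter} for the structure of such groups. One has $|G|_p=q^N$, where $N$ is the number of positive roots.

We fix an $F$-stable Borel subgroup $\bB$ and an $F$-stable maximal torus in it, with Weyl group $W$. The group $G$ has a $BN$-pair with Borel subgroup $B:=\bB^F$ and Coxeter system $(W^F,S)$, and $|S|$ is the \textbf{relative rank} of $G$. Every subset $J$ of $S$ gives a parabolic subgroup $P_J=U_J \rtimes L_J$ of $G$. Here $L_J=\bL_J^F$, where $\bL_J$ is a connected reductive group with relative rank $|J|$.

\begin{Def}
A clique of $G$ is called \textbf{full} when it has exactly $|G|_p$ elements. The group $G$ is called \textbf{rigid} when every full clique is a coset of a Sylow $p$-subgroup.
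\end{Def}

By translation, rigidity need only be checked on the full cliques that contain $1$. Those consist of unipotent elements, and so they lie in $[\bG,\bG]^F$. Hence, $G$ is rigid whenever $[\bG,\bG]^F$ is rigid.

Denote by $\bG_{\ad}$ the adjoint group of $\bG$. The natural homomorphism $\pi : G \rightarrow \bG_{\ad}^F$ has a central kernel of order prime to $p$, and $|\bG_{\ad}^F|_p=|G|_p$.

\begin{lemma}\label{adjointlemma}
Let $X$ be a clique of $G$ that contains $1$. Then, $\pi$ maps $X$ bijectively onto a clique. If $\pi(X)$ lies in a $p$-subgroup, then so does $X$.
\end{lemma}

\begin{proof}
The first statement holds because $1$ is the sole $p$-element of $\ker \pi$. The second one holds because the inverse image of a $p$-subgroup is the direct product of $\ker \pi$ with a $p$-group.
\end{proof}

\subsection{Green functions}

For an $F$-stable maximal torus $\bT$ of $\bG$ and a linear character $\theta$ of $\bT^F$, we denote by $R_\bT^\bG(\theta)$ the Deligne--Lusztig virtual character. We write $\varepsilon_\bG:=(-1)^r$, where $r$ is the $\F_q$-rank of $\bG$, and we define $\varepsilon_\bT$ likewise. We say that $\bT$ is \textbf{odd} when $\varepsilon_\bG\varepsilon_\bT=-1$. Finally, $\St_G$ stands for the Steinberg character: it takes the value $|G|_p$ at $1$, and it vanishes at all the other unipotent elements.

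We will use the following results of Deligne and Lusztig (see \cite[Sections 4, 7 and 8]{DL} or \cite[Chapter 7]{Carter}).

\begin{itemize}
\item[(G1)] The restriction $Q_\bT^\bG$ of $R_\bT^\bG(\theta)$ to the unipotent elements does not depend on $\theta$. It is called a \textbf{Green function}, and it is the pull-back under $\pi$ of the corresponding Green function of $\bG_{\ad}$.
\item[(G2)] If $\theta$ is in \textbf{general position}, i.e.\ if its stabilizer in $N_\bG(\bT)^F/\bT^F$ is trivial, then $\varepsilon_\bG\varepsilon_\bT R_\bT^\bG(\theta)$ is an irreducible character. The centre $Z(\bG)^F$ acts on it through $\theta$.
\item[(G3)] If $\bT \subset \bL_J$, then $R_\bT^\bG(\theta)=\Ind_{P_J}^G R_\bT^{\bL_J}(\theta)$, where class functions on $L_J$ are inflated to $P_J$. Note that $\varepsilon_{\bL_J}=\varepsilon_\bG$.
\item[(G4)] Denoting by $\bT_w$ a torus of type $w \in W$, one has
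$$1=\frac{1}{|W|}\sum_{w \in W} R_{\bT_w}^\bG(1) \qquad \text{and} \qquad
\St_G=\frac{1}{|W|}\sum_{w \in W} \varepsilon_\bG\varepsilon_{\bT_w}R_{\bT_w}^\bG(1).$$
\end{itemize}
Every $F$-stable maximal torus is $G$-conjugate to some $\bT_w$. By subtracting the two identities in (G4), we find that, on the unipotent elements,
\begin{equation}\label{keyidentity}
\St_G-1=\frac{2}{|W|}\sum_{w \in W,\ \bT_w \text{ odd}} \bigl(-Q_{\bT_w}^\bG\bigr).
\end{equation}

\subsection{Trace orthogonality}

In a linear space of nilpotent matrices, any two elements are orthogonal for the form $(a,b)\mapsto \tr(ab)$. The counterpart for cliques is the following:

\begin{lemma}\label{tracelemma}
Let $X$ be a clique of $\GL_n(q)$ that contains $I_n$. Then, for all $x,y$ in $X$,
$$\tr\bigl((y^{-1}-I_n)\,x\bigr)=0 \qquad \text{and} \qquad \tr\bigl((y-I_n)\,x^{-1}\bigr)=0.$$
\end{lemma}

\begin{proof}
The matrices $y^{-1}x$, $x$, $yx^{-1}$ and $x^{-1}$ are unipotent, so they have the same trace.
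\end{proof}

\section{The maximal cardinality}\label{BoundSection}

\subsection{Green functions of odd tori}

\begin{Def}
We say that $\bG$ is \textbf{positive} when, for every odd torus $\bT$ of $\bG$, the function $-Q_\bT^\bG$ is the restriction of the character of a complex representation of $G$.
\end{Def}

\begin{prop}\label{positiveprop}
The group $\bG$ is positive in each of the following cases:
\begin{enumerate}[(a)]
\item $\bG_{\ad}$ is a product of split groups of the form $\PGL_n$;
\item $q>h+1$, where $h$ is a positive integer that is greater than the height of every coroot.
\end{enumerate}
\end{prop}

\begin{proof}
By (G1), we can assume that $\bG$ is adjoint. We shall prove that $\varepsilon_\bG\varepsilon_\bT Q_\bT^\bG$ is the restriction of a character for every $F$-stable maximal torus $\bT$.

\smallskip
(a) This statement is compatible with direct products. By (G1) again, it suffices to take a torus $\bT$ of $\GL_n$ and to find a suitable character of $\GL_n(q)$ on which the scalar matrices act trivially. Up to conjugation, $\bT$ lies in a standard Levi subgroup $\bL=\prod_i \GL_{n_i}$ in such a way that $\bT^F=\prod_i \F_{q^{n_i}}^\times$. The group $N_\bL(\bT)^F/\bT^F$ is then the product of the Galois groups of the extensions $\F_{q^{n_i}}/\F_q$.

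Choose a character $\theta_i$ of $\F_{q^{n_i}}^\times$ with order $\frac{q^{n_i}-1}{q-1}\cdot$ It is trivial on $\F_q^\times$. For $1 \leq d<n_i$, its order is greater than $q^d-1$, whence $\theta_i^{q^d}\neq \theta_i$. Therefore, $\theta:=\prod_i \theta_i$ is in general position with respect to $\bL$. By (G2) and (G3), the virtual character $\varepsilon_{\GL_n}\varepsilon_\bT R_\bT^{\GL_n}(\theta)$ is induced from an irreducible character of a parabolic subgroup. Hence it is a character, and the scalar matrices act trivially on it.

\smallskip
(b) By (G2), it suffices to find a character of $\bT^F$ in general position. As $\bG$ is adjoint, the character group $\Lambda$ of $\bT$ is the root lattice. The endomorphism $F$ acts on $\Lambda$ as $q\tau$, for some automorphism $\tau$ of the root system. The group $N_\bG(\bT)^F/\bT^F$ is the centralizer of $F$ in the Weyl group $W(\bT)$, and the character group of $\bT^F$ is equivariantly isomorphic to $\Lambda/(F-1)\Lambda$ (see \cite[Sections 3.2 and 3.3]{Carter}).

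We equip $\Lambda \otimes \R$ with the norm $\|v\|:=\max_\alpha |\langle v,\alpha^\vee\rangle|$, where $\alpha$ ranges over the roots. It is invariant under $W(\bT)$ and $\tau$, and in particular
\begin{equation}\label{expanding}
\|(F-1)v\| \geq (q-1)\,\|v\|.
\end{equation}
Choose a system of positive roots, and consider the alcove
$$\mathcal{A}:=\{v : \ 0<\langle v,\alpha^\vee\rangle<1 \ \text{for all $\alpha>0$}\}.$$
Its closure is a fundamental domain for the affine Weyl group $\Lambda \rtimes W(\bT)$, and the points of $\mathcal{A}$ have trivial stabilizers. It follows that every vector lies within distance $1$ of $\Lambda$.

Set $v_0:=\rho/h$, where $\rho$ is the half-sum of the positive roots. Then $\frac1h \leq \langle v_0,\alpha^\vee\rangle \leq 1-\frac1h$ for all $\alpha>0$. Choose $\lambda \in \Lambda$ with $\|\lambda-(F-1)v_0\|\leq 1$, and set $v:=(F-1)^{-1}\lambda$. By \eqref{expanding},
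$$\|v-v_0\|\leq \frac{1}{q-1}<\frac1h,$$
whence $v \in \mathcal{A}$. Now, let $w \in W(\bT)$ commute with $F$ and fix the class of $\lambda$ modulo $(F-1)\Lambda$. Then $wv-v \in \Lambda$, and since $v \in \mathcal{A}$ this forces $w=1$. Thus, the class of $\lambda$ is in general position.
\end{proof}

Both conditions of Proposition \ref{positiveprop} are inherited by the groups $\bL_J$. Hence, \emph{under the assumption of Theorem \ref{BoundTheo}, the group $\bL_J$ is positive for every $J \subset S$.}

\subsection{The inequality}

We will need the inequality in a weighted form. A \textbf{weight} on $G$ is a function $\nu : G \rightarrow \R_{\geq 0}$ whose support is a clique. Given a function $f$ that is defined at least on the unipotent elements of $G$, we set
$$E_\nu(f):=\sum_{x,y} \nu(x)\,\nu(y)\,f(x^{-1}y),$$
where $x$ and $y$ range over the support of $\nu$.

\begin{prop}\label{weightprop}
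Assume that $\bG$ is positive, and let $\nu$ be a non-zero weight on $G$. Then:
\begin{enumerate}[(a)]
\item One has $E_\nu(\St_G-1)\geq 0$, and the support of $\nu$ has at most $|G|_p$ elements.
\item One has $E_\nu(\St_G-1)=0$ if and only if the support of $\nu$ is a full clique and $\nu$ is constant on it. In that case, $E_\nu(Q_\bT^\bG)=0$ for every odd torus $\bT$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi$ be the character of a unitary representation $\sigma$ of $G$, and set $A:=\sum_x \nu(x)\sigma(x)$. Then $E_\nu(\chi)=\tr(A^*A)\geq 0$. Since $\bG$ is positive, it follows that $E_\nu(-Q_\bT^\bG)\geq 0$ for every odd torus $\bT$. By \eqref{keyidentity}, we get $E_\nu(\St_G-1)\geq 0$, with equality only if all those terms vanish. On the other hand, the values of $\St_G$ give
$$E_\nu(\St_G-1)=|G|_p\sum_x \nu(x)^2-\Bigl(\sum_x \nu(x)\Bigr)^2.$$
Denote by $X$ the support of $\nu$. By applying the above to the indicator function of $X$, we find $|X|\leq |G|_p$. This proves (a). Finally, the Cauchy--Schwarz inequality yields
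$$\Bigl(\sum_x \nu(x)\Bigr)^2 \leq |X|\sum_x \nu(x)^2 \leq |G|_p\sum_x \nu(x)^2,$$
and the two ends are equal if and only if $\nu$ is constant on $X$ and $|X|=|G|_p$.
\end{proof}

Since a Sylow $p$-subgroup is a clique, Theorem \ref{BoundTheo} follows from Propositions \ref{positiveprop} and \ref{weightprop}. So does the inequality in Theorem \ref{GLtheo}.

\begin{Rem}\label{SuzukiRem}
Facts (G1) to (G4) also hold for the Suzuki and Ree groups \cite[Section 11]{DL}. For such a group over the field with $p^{2f+1}$ elements, $F$ permutes the coroots up to the factors $p^f$ and $p^{f+1}$, so that \eqref{expanding} holds with $p^f$ in place of $q$. The same proof then shows that a clique has at most $|G|_p$ elements provided that $p^f>h+1$.
\end{Rem}

\section{Cliques with the maximal cardinality: reduction to rank two}\label{ReductionSection}

Throughout this section, we assume that $\bL_J$ is positive for every $J \subset S$, and we let $X$ be a full clique of $G$.

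\subsection{Passing to a Levi subgroup}

\begin{prop}\label{Leviprop}
Let $J \subset S$, and let $a,b$ in $G$ be such that $Y:=b^{-1}Xa \cap P_J$ is non-empty. Then, the projection $P_J \rightarrow L_J$ maps $Y$ onto a full clique of $L_J$, and all the elements of that clique have the same number of preimages in $Y$.
\end{prop}

\begin{proof}
Denote by $\nu$ the indicator function of $X$, and set $\psi:=\St_{L_J}-1$. The values of $\Ind_{P_J}^G \psi$ at unipotent elements involve only the values of $\psi$ at unipotent elements. Hence, by (G3) and by identity \eqref{keyidentity} for $\bL_J$, the restriction of $\Ind_{P_J}^G\psi$ to the unipotent elements is a linear combination of Green functions of odd tori of $\bG$. By Proposition \ref{weightprop},
$$E_\nu\bigl(\Ind_{P_J}^G \psi\bigr)=0.$$

Let $a'$ range over a set of representatives of $G/P_J$ that contains $a$, and $b'$ over one that contains $b$. For $l \in L_J$, let $\nu_{a',b'}(l)$ be the number of elements of $b'^{-1}Xa' \cap P_J$ that project to $l$. This defines a weight on $L_J$, possibly zero. Given $x,y$ in $X$, the element $x^{-1}y$ fixes the coset $a'P_J$ if and only if $xa'P_J=ya'P_J=b'P_J$ for some $b'$. In that case $b'$ is unique and
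$$a'^{-1}x^{-1}ya'=(b'^{-1}xa')^{-1}(b'^{-1}ya').$$
Hence, the formula for an induced class function gives
$$0=E_\nu\bigl(\Ind_{P_J}^G \psi\bigr)=\sum_{a',b'} E_{\nu_{a',b'}}(\St_{L_J}-1).$$
As $\bL_J$ is positive, all the terms are non-negative, and so they all vanish. We conclude by applying point (b) of Proposition \ref{weightprop} to $\nu_{a,b}$.
\end{proof}

\subsection{From the residues to the whole building}

We recall some standard facts on the building of $G$ (see \cite{AB}). Its \textbf{chambers} are the elements of $G/B$, and the Weyl distance $\delta(gB,g'B)$ is the element $w\in W^F$ such that $g^{-1}g' \in BwB$. The \textbf{$J$-residues} are the sets $aP_J/B$, and they are called \textbf{panels} when $|J|=1$. The group $P_J$ acts on $P_J/B$ through $L_J$, and this identifies $P_J/B$ with the building of $L_J$.

Set $q_w:=|BwB/B|$. Then $q_s\geq 2$ for all $s \in S$, and $q_w=q_{s_1}\cdots q_{s_k}$ for every reduced expression $w=s_1\cdots s_k$. For the longest element $w_0$, one has $q_{w_0}=|G|_p$. A Sylow $p$-subgroup of $G$ fixes exactly one chamber, and it is transitive on the $q_w$ chambers at distance $w$ from that one.

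Assume now that $1 \in X$. For a chamber $C$, set
$$\mu(C):=\bigl|\{x \in X : \ xC=C\}\bigr| \geq 1.$$

\begin{lemma}\label{residuelemma}
Let $J \subset S$ be such that $L_J$ is rigid, and let $R$ be a $J$-residue. Then, there is a chamber $C_R \in R$ that is fixed by every element of $X$ that stabilizes $R$, and such that
$$\forall C \in R, \quad \mu(C_R)=q_{\delta(C_R,C)}\,\mu(C).$$
\end{lemma}

\begin{proof}
By conjugating $X$, we can assume that $R=P_J/B$. By Proposition \ref{Leviprop}, the set $X \cap P_J$ projects onto a full clique $V$ of $L_J$, with fibres of constant cardinality $m$. As $1 \in V$ and $L_J$ is rigid, $V$ is a Sylow $p$-subgroup of $L_J$. Let $C_R$ be the chamber of $R$ that it fixes. An element of $X$ that fixes a chamber $C \in R$ must belong to $P_J$, whence
$$\mu(C)=m\,\bigl|\{v \in V : \ vC=C\}\bigr|=\frac{m\,|V|}{q_{\delta(C_R,C)}}\cdot \qedhere$$
\end{proof}

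In particular, $C_R$ is the only chamber at which the restriction of $\mu$ to $R$ is maximal. We call it the \textbf{top} of $R$.

\begin{prop}\label{localglobal}
If $L_J$ is rigid whenever $1\leq |J| \leq 2$, then $G$ is rigid.
\end{prop}

\begin{proof}
We keep the full clique $X$, with $1 \in X$. Let us write $C \rightarrow C'$ when $C' \neq C$ and $C'$ is the top of a panel that contains $C$. If this panel has type $\{s\}$, then $\mu(C')=q_s\,\mu(C)$. Thus $\mu$ increases along the arrows, and from every chamber one can reach a \emph{sink}, i.e.\ a chamber from which no arrow starts.

\begin{claim}
There is only one sink.
\end{claim}

Let $R$ be a $J$-residue, with $|J|=2$. By Lemma \ref{residuelemma}, every chamber of $R$ other than $C_R$ is adjacent to a chamber of $R$ with a greater value of $\mu$, and so an arrow leads from it to another chamber of $R$. Hence, $C_R$ can be reached from every chamber of $R$.

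From there, we argue as in Newman's lemma \cite{Newman}: we prove, by downward induction on $\mu(C)$, that only one sink can be reached from $C$. This is obvious if $C$ is a sink. Otherwise, only one sink can be reached from the end of each arrow that starts from $C$, by induction. Given two distinct arrows $C\rightarrow C_1$ and $C \rightarrow C_2$, the three chambers lie in a common $J$-residue $R$ with $|J|=2$. Both $C_1$ and $C_2$ lead to $C_R$, and hence to the same sink. This completes the induction.

Two adjacent chambers lead to the top of their common panel, and so they lead to the same sink. As the building is connected, the claim is proved.

\smallskip
Denote the sink by $C_0$, and take a chamber $C$ with $\delta(C,C_0)=w_0$. There is a chain of arrows from $C$ to $C_0$, say of types $s_1,\dots,s_k$. Since this chain is a gallery from $C$ to $C_0$, some subword of $s_1\cdots s_k$ is a reduced expression of $w_0$. Therefore,
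$$\mu(C_0)=q_{s_1}\cdots q_{s_k}\,\mu(C)\geq q_{w_0}=|X|.$$
Thus, every element of $X$ fixes $C_0$. The $p$-elements that fix $C_0$ form a Sylow $p$-subgroup, and $X$ equals that subgroup because it is full.
\end{proof}

\section{Cliques with the maximal cardinality: the simply laced case}\label{SimplyLacedSection}

Here, we prove Theorem \ref{GLtheo} and point (a) of Theorem \ref{EqualityTheo}.

\subsection{The groups $\SL_2(q)$ and $\SL_3(q)$}

The group $\SL_2(q)$ is rigid by Theorem \ref{BMKtheo}. This can also be seen from Lemma \ref{tracelemma}: if $I_2$, $I_2+a$ and $I_2+b$ belong to a clique, then $\tr(ab)=0$, and two non-zero nilpotent $2$-by-$2$ matrices are orthogonal only if they have the same kernel.

\begin{prop}\label{SL3prop}
The group $\SL_3(q)$ is rigid.
\end{prop}

For $q=2$, we will use the following consequence of the classification of the flocks of the hyperbolic quadric, due to Bader and Lunardon \cite{BL} and Thas \cite{Thas} (see \cite{Eberhard} for a short proof): \emph{over a finite field, a subset of $\PGL_2$ that contains $1$ and is sharply transitive on the projective line is a subgroup.}

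\begin{proof}
Let $X$ be a full clique of $\SL_3(q)$, so that $|X|=q^3$.

Assume first that $q=2$ and $1 \in X$. The group $\SL_3(2)\simeq \PSL_2(7)$ acts on the $8$ points of the projective line over $\F_7$, with stabilizers of order $21$. Hence, two distinct elements of $X$ agree at no point. As $|X|=8$, the set $X$ is sharply transitive, and so it is a subgroup of order $8$.

Assume from now on that $q>2$. The results of Section \ref{ReductionSection} apply by Proposition \ref{positiveprop}, and $L_J$ is rigid when $|J|=1$ because the derived group of $\bL_J$ is then $\SL_2$. Let $M$ be the greatest value of $|\{x \in X : xC=C'\}|$ over all pairs $(C,C')$ of chambers. After replacing $X$ with some $gXg'$, we can assume that $I_3 \in X$ and that
$$Y:=X \cap U$$
has $M$ elements, where $U$ is the upper unitriangular group. This situation is preserved if $X$ is replaced with $X^{-1}$. For $y \in Y$, we write
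$$y=\begin{bmatrix} 1 & a & c \\ 0 & 1 & b \\ 0 & 0 & 1\end{bmatrix}, \quad \text{so that} \quad
y^{-1}=\begin{bmatrix} 1 & -a & ab-c \\ 0 & 1 & -b \\ 0 & 0 & 1\end{bmatrix},$$
and we view $a,b,c$ as functions on $Y$. We start from two observations.
\begin{enumerate}[(i)]
\item \emph{Each of the functions $a$ and $b$ takes every value in $\F_q$ exactly $M/q$ times.} Indeed, $\mu$ is maximal at the standard chamber, which is therefore the top of both its panels. By Lemma \ref{residuelemma}, we have $X \cap P_{\{s\}}=Y$ for each $s \in S$, and it remains to apply Proposition \ref{Leviprop}.
\item \emph{Given $1$-dimensional subspaces $D$ and $D'$ of $\F_q^3$, at most $M$ elements of $X$ map $D$ to $D'$.} Indeed, if $x$ is one of them, then Lemma \ref{residuelemma} applied to $x^{-1}X$ shows that they all agree on some chamber.
\end{enumerate}
Now, set
$$\mathcal{V}:=\Vect\{y^{-1}-I_3 \mid y \in Y\} \qquad \text{and} \qquad \mathcal{V}':=\Vect\{y-I_3 \mid y \in Y\}.$$
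By Lemma \ref{tracelemma}, the space $\mathcal{V}$ is orthogonal to $X$, and $\mathcal{V}'$ is orthogonal to $X^{-1}$. We denote by $E_{i,j}$ the matrix units.

\begin{claim}
One of the spaces $\mathcal{V}$ and $\mathcal{V}'$ contains $E_{1,3}$.
\end{claim}

If not, then both $c$ and $ab-c$ are linear combinations of $a$ and $b$. Hence $ab=\beta a+\alpha b$ for some $(\alpha,\beta)\in \F_q^2$, that is $(a-\alpha)(b-\beta)=\alpha\beta$. Since $a$ takes the value $\alpha$, we find $\alpha\beta=0$. Thus, every element of $Y$ satisfies $a=\alpha$ or $b=\beta$. By (i), this gives $M \leq 2M/q$, which contradicts $q>2$. The claim is proved.

\smallskip
Replacing $X$ with $X^{-1}$ if necessary, we assume that $E_{1,3}\in \mathcal{V}$. By orthogonality,
$$\forall x \in X, \quad x_{3,1}=0.$$
Hence, $X$ maps the first vector $e_1$ of the standard basis into $\Vect(e_1,e_2)$. By (ii), we deduce that $q^3 \leq (q+1)M$, and in particular $M>q$.

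If $\dim \mathcal{V}=3$, then orthogonality also gives $x_{2,1}=x_{3,2}=0$ for all $x \in X$. Otherwise, $a$ and $b$ are linearly dependent, and by (i) we have $b=\lambda a$ for some $\lambda \neq 0$. Then $E_{1,2}+\lambda E_{2,3}\in \mathcal{V}$. Moreover, since $M>q$, two distinct elements of $Y$ have the same values of $a$ and $b$, and so $E_{1,3}\in \mathcal{V}'$. By orthogonality, every $x \in X$ satisfies
$$x_{2,1}+\lambda\, x_{3,2}=0 \qquad \text{and} \qquad x_{2,1}\,x_{3,2}=(x^{-1})_{3,1}=0,$$
and again $x_{2,1}=x_{3,2}=0$.

In any case, $X$ consists of upper-triangular unipotent matrices. Hence $X=U$.
\end{proof}

\subsection{Completing the proof}

Let $\bG$ be as in point (a) of Theorem \ref{EqualityTheo}. All the groups $\bL_J$ are positive. By Proposition \ref{localglobal}, it suffices to prove that $L_J$ is rigid when $1\leq |J|\leq 2$. We identify $S$ with the set of simple roots.

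Assume first that $J$ is connected, so that it has type $A_1$ or $A_2$. We check that $[\bL_J,\bL_J]$ is simply connected, i.e.\ that the character group of the maximal torus of $\bG$ maps onto the weight lattice of $J$. This is clear if $\bG$ is simply connected. Otherwise the Dynkin diagram is a tree with at least three vertices, and so some simple root outside of $J$ is adjacent to exactly one element of $J$. That root restricts to the opposite of a fundamental weight. In types $A_1$ and $A_2$, a fundamental weight and the roots generate the weight lattice. Hence $[\bL_J,\bL_J]^F$ is $\SL_2(q)$ or $\SL_3(q)$, and $L_J$ is rigid.

Assume now that $J=\{s,t\}$ is not connected. The adjoint quotient is then a homomorphism
$$\pi=(\pi_s,\pi_t) : L_J \rightarrow \PGL_2(q)\times \PGL_2(q).$$
Let $X$ be a full clique of $L_J$ that contains $1$. We apply Proposition \ref{Leviprop} in the group $L_J$. Since $L_{\{s\}}$ is rigid, $X \cap P_{\{s\}}$ projects onto a Sylow $p$-subgroup of $L_{\{s\}}$. The kernel of the projection $L_J \cap P_{\{s\}} \rightarrow L_{\{s\}}$ is the root subgroup of $t$, on which $\pi_s$ is trivial. Hence, the clique $\pi_s(X)$ includes a Sylow $p$-subgroup of $\PGL_2(q)$, and by Theorem \ref{BoundTheo} it equals that subgroup. The same holds for $\pi_t(X)$. By Lemma \ref{adjointlemma}, $X$ lies in a $p$-subgroup. Thus, $L_J$ is rigid.

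This proves point (a) of Theorem \ref{EqualityTheo}. In particular, $\SL_n(q)$ is rigid for all $n$ and $q$, and hence so is $\GL_n(q)$. This completes the proof of Theorem \ref{GLtheo}.

\section{Cliques with the maximal cardinality: large fields}\label{LargeSection}

In this last section, we prove point (b) of Theorem \ref{EqualityTheo}. We assume that $p \geq 7$, and we let $\bH$ be a simple adjoint group over $\K$ of one of the types
\begin{equation}\label{types}
A_1,\ A_2,\ A_3,\ A_4,\ B_2,\ D_4,\ G_2.
\end{equation}
Denote by $\mathfrak{h}$ its Lie algebra, by $d$ its dimension and by $N$ its number of positive roots. We view $\bH$ as a closed subgroup of $\SL(\mathfrak{h})$, through the adjoint representation. For these types and characteristics, the Killing form $\kappa$ of $\mathfrak{h}$ is non-degenerate \cite[Section I.4]{SS}. We will rely on the following special case of the main result of \cite{DKK}.

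\begin{theo}[Draisma, Kraft and Kuttler (2006)]\label{DKKtheo}
A linear subspace of $\mathfrak{h}$ that consists of nilpotent elements has dimension at most $N$. If its dimension is $N$, then it is the Lie algebra of the unipotent radical of a Borel subgroup of $\bH$.
\end{theo}

\subsection{Unipotent elements that are orthogonal to a nilradical}

The map $\varphi$ in the next proof is the one that Bardsley and Richardson \cite{BR} used to compare unipotent and nilpotent elements.

\begin{lemma}\label{ortholemma}
Let $\bU$ be the unipotent radical of a Borel subgroup of $\bH$, with Lie algebra $\mathfrak{u}$. Let $v \in \bH$ be unipotent and such that $\tr(v \circ \ad e)=0$ for all $e \in \mathfrak{u}$. Then, $v \in \bU$.
\end{lemma}

\begin{proof}
Define $\varphi : \bH \rightarrow \mathfrak{h}$ by
$$\forall e \in \mathfrak{h}, \quad \kappa(\varphi(g),e)=\tr(g \circ \ad e).$$
This morphism is equivariant under conjugation, it vanishes at $1$, and its differential at $1$ is the identity.

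Let $\bB'$ be any Borel subgroup, with unipotent radical $\bU'$, and denote their Lie algebras by $\mathfrak{b}'$ and $\mathfrak{u}'$. For $g \in \bU'$ and $e \in \mathfrak{b}'$, triangularity gives $\tr(g \circ \ad e)=\tr(\ad e)=0$. Hence $\varphi(\bU')\subset (\mathfrak{b}')^\bot=\mathfrak{u}'$. Take root coordinates $(x_\alpha)$ on $\bU'$, with respect to a maximal torus of $\bB'$. By equivariance, the $\alpha$-coordinate of $\varphi$ is the sum of a non-zero multiple of $x_\alpha$ and of a polynomial in the coordinates of smaller height. Therefore, $\varphi$ restricts to an isomorphism of varieties from $\bU'$ to $\mathfrak{u}'$.

Now, choose $\bB'$ so that $v \in \bU'$. Any two Borel subgroups share a maximal torus, and by looking at the roots we see that $\mathfrak{u}^\bot \cap \mathfrak{u}'=\mathfrak{u}\cap \mathfrak{u}'$, and that this space has the same dimension as $\bU \cap \bU'$. It includes the closed set $\varphi(\bU \cap \bU')$, so it equals it. Our assumption says that $\varphi(v)\in \mathfrak{u}^\bot$. Hence $\varphi(v)\in \varphi(\bU\cap \bU')$, and $v \in \bU$ because $\varphi$ is injective on $\bU'$.
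\end{proof}

\subsection{Groups of small rank}

\begin{prop}\label{largeprop}
There is an absolute constant $c$ such that $\bH^F$ is rigid for every Frobenius endomorphism $F$ of $\bH$ that defines an $\F_q$-structure with $q>c$.
\end{prop}

\begin{proof}
By choosing a basis of $\mathfrak{h}$ that is rational over $\F_q$, we see $\bH$ inside $\Mat_d(\K)$ and $\bH^F$ inside $\Mat_d(\F_q)$. For a subset $Y$ of $\bH$, set
$$Y^\sharp:=\{g \in \bH : \ y^{-1}g \ \text{is unipotent for all $y \in Y$}\}.$$
Let $X$ be a full clique of $\bH^F$ that contains $1$, and set $Z:=(X^\sharp)^\sharp$. Since $X \subset X^\sharp$, we have $X \subset Z \subset X^\sharp$. It follows that $z^{-1}z'$ is unipotent for all $z,z'$ in $Z$.

Up to a linear change of coordinates, $\bH$ comes from one of finitely many Chevalley group schemes over $\mathbb{Z}$. Hence, it is cut out of $\Mat_d(\K)$ by polynomials whose degrees are bounded independently of $p$. The set $Z$ is cut out of $\bH$ by polynomials of degree at most $d$. By B\'ezout's inequality, the sum of the degrees of the irreducible components of $Z$ is at most some absolute constant $c$. An irreducible affine variety with dimension $k$ and degree $m$ has at most $mq^k$ points with coordinates in $\F_q$, whence
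$$q^N=|X|\leq c\,q^{\dim Z}.$$
Assume that $q>c$. Then, $Z$ has an irreducible component $Z_0$ with dimension at least $N$.

Take a smooth point $z$ of $Z_0$, and let $\mathfrak{u}\subset \mathfrak{h}$ be the tangent space of $z^{-1}Z_0$ at $1$. For every $e \in \mathfrak{u}$, smoothness yields a $\K[[t]]$-point $g(t)=1+t\ad e+O(t^2)$ of $z^{-1}Z_0$. From $(g(t)-1)^d=0$ we get $(\ad e)^d=0$. Thus $\mathfrak{u}$ consists of nilpotent elements, and $\dim \mathfrak{u}\geq N$. By Theorem \ref{DKKtheo}, it is the Lie algebra of the unipotent radical $\bU$ of a Borel subgroup.

Let $x \in X$, and set $v:=x^{-1}z$, which is unipotent. For all $g \in z^{-1}Z_0$, the element $vg$ is unipotent, and so $\tr(vg)=d$. By differentiating at $g=1$, we find $\tr(v\circ \ad e)=0$ for all $e \in \mathfrak{u}$. Lemma \ref{ortholemma} then shows that $x^{-1}z \in \bU$. The case $x=1$ gives $z \in \bU$, and hence $X$ lies in the $p$-group $\bU \cap \bH^F$.
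\end{proof}

\subsection{Completing the proof}

Set $q_0:=\max(c+1,8)$, and let $\bG$ be as in point (b) of Theorem \ref{EqualityTheo}. Let $J \subset S$ be such that $1\leq |J|\leq 2$. The group $(\bL_J)_{\ad}^F$ is a direct product of groups $H_i=\bH_i^{F^{k_i}}$, where each $\bH_i$ is a simple adjoint group over $\F_{q^{k_i}}$ with relative rank at most $2$. The possible types are
$$A_1,\ A_2,\ B_2,\ G_2,\ {}^2\!A_2,\ {}^2\!A_3,\ {}^2\!A_4,\ {}^3\!D_4.$$
The underlying root systems all appear in \eqref{types}, and their Coxeter numbers are at most $6$. Hence, Theorem \ref{BoundTheo} and Proposition \ref{largeprop} apply to every $H_i$.

Let $X$ be a full clique of $L_J$ that contains $1$, and denote by $X_i$ its image in $H_i$. By Lemma \ref{adjointlemma} and Theorem \ref{BoundTheo},
$$|L_J|_p=|X|\leq \prod_i |X_i| \leq \prod_i |H_i|_p=|L_J|_p.$$
Thus every $X_i$ is a full clique, and hence a Sylow $p$-subgroup of $H_i$. By Lemma \ref{adjointlemma}, $X$ lies in a $p$-subgroup. Therefore $L_J$ is rigid, and Proposition \ref{localglobal} shows that $G$ is rigid. This completes the proof of Theorem \ref{EqualityTheo}.

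\end{document}
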